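\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\title{The Growth Constant of Pattern Avoidance\\ Over a Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{step}{Step}

\begin{document}

\maketitle

\begin{abstract}
Let $\pi$ be a $k$-permutation and $\Lambda$ a $k$-uniform hypergraph on $n$ vertices, and let $Z_\Lambda$ count the $n$-permutations with no copy of $\pi$ on an edge of $\Lambda$. For random $\Lambda$ of edge density $\alpha$, Fishelson and Gunby found $\E Z_\Lambda$ up to a factor $\exp(O(n))$. We determine the base of this factor: throughout the range $n^{-(k-1)}\ll\alpha\ll1$,
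\[\E Z_\Lambda=(\gamma_\pi+o(1))^n\alpha^{-\frac{n}{k-1}},\]
where $\gamma_\pi$ is given by an entropy maximization problem. For all $n$ and $\alpha$ we prove $\E Z_\Lambda\le(4s_\pi)^n\alpha^{-\frac{n}{k-1}}$, where $s_\pi$ is the Stanley-Wilf limit. In the range above, we also show that $Z_\Lambda$ typically has order $\exp(O(n))\alpha^{-\frac{n}{k-1}}$ but is exponentially smaller than its mean.

For fixed $\Lambda$ we prove $Z_\Lambda\le(s_\pi\chi^*)^n$, where $\chi^*$ is the fractional clique cover number. This removes the logarithmic factor from the deterministic bound of Fishelson and Gunby, and the constant $s_\pi$ is best possible.
\end{abstract}

\section{Introduction}

We begin with the classical definitions. Throughout, $k\ge2$ and $\pi\in S_k$ are fixed, $[n]=\{1,\dots,n\}$, and logarithms are natural.

\begin{mydef}
A {\bf copy} of $\pi$ in $\sigma\in S_n$ is a set of indices $x_1<\dots<x_k$ such that $\sigma(x_i)<\sigma(x_j)$ whenever $\pi(i)<\pi(j)$. We write $N(\sigma)$ for the number of copies, and say that $\sigma$ {\bf avoids} $\pi$ if $N(\sigma)=0$.
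\end{mydef}

Let $Av_n(\pi)$ be the set of $n$-permutations avoiding $\pi$. Marcus and Tardos \cite{MT}, building on Klazar \cite{K}, proved the Stanley-Wilf conjecture that $|Av_n(\pi)|$ grows at most exponentially. Together with an observation of Arratia \cite{A}, this shows that the \emph{Stanley-Wilf limit}
\begin{equation}\label{SW}
s_\pi=\lim_{n\to\infty}|Av_n(\pi)|^{1/n}=\sup_{n\ge1}|Av_n(\pi)|^{1/n}
\end{equation}
exists and is finite. Ferber asked what happens if copies are forbidden only at prescribed index sets.

\begin{mydef}
Let $\Lambda$ be a $k$-uniform hypergraph on $[n]$. A permutation $\sigma\in S_n$ {\bf $\Lambda$-avoids} $\pi$ if no copy of $\pi$ in $\sigma$ is an edge of $\Lambda$. We write $Z_\Lambda$ for the number of such $\sigma$.
\end{mydef}

Fishelson and Gunby \cite{FG} proved two main theorems on this problem. The first concerns the random hypergraph $\Lambda(n,\alpha)$, in which each $k$-set is an edge independently with probability $\alpha$. It states that for $\alpha\ge n/\binom nk$,
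\begin{equation}\label{FGrandom}
e^{-Cn}\alpha^{-\frac n{k-1}}\le\E Z_\Lambda\le e^{Cn}\alpha^{-\frac n{k-1}},
\end{equation}
with an unspecified constant $C=C(\pi)$. The second concerns a fixed $\Lambda$ with a collection of $L$-vertex cliques covering each vertex at least $\delta\ge1$ and at most $\Delta=O(1)$ times. It states that
\begin{equation}\label{FGfixed}
Z_\Lambda=O\left(\frac{n\log^{2+\epsilon}n}{L}\right)^n.
\end{equation}
They asked whether $Z_\Lambda$ is concentrated in the random case, and whether the logarithm in \eqref{FGfixed} can be removed. We know of no later improvement of either bound for general $\pi$.

Our main result replaces the two exponentials in \eqref{FGrandom} by a single one, leaving an error of $e^{o(n)}$. We also show that $Z_\Lambda$ is not concentrated near its mean, and we give a sharp form of \eqref{FGfixed}.

As in \cite{FG}, the random case comes down to counting permutations with at most $m$ copies of $\pi$. When $m$ has order $n^k$, this count is governed by the large deviation principle for permutons; see Trashorras \cite{Tr}, Mukherjee \cite{Mu}, Kenyon, Kr\'al', Radin and Winkler \cite{KKRW}, and Borga, Das, Mukherjee and Winkler \cite{BDMW}. We need the range $n\ll m\ll n^k$. There the event is superexponentially rare, and the principle gives no finite rate. We show that an entropy formula nevertheless survives after rescaling. This is similar in spirit to the mean-field description of lower tails in sparse random sets by Kozma and Samotij \cite{KS}.

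The case $k=2$ is classical. Here $Z_\Lambda$ is the number of linear extensions of a random graph order. Its expectation is an explicit product, and its distribution was studied by Alon, Bollob\'as, Brightwell and Janson \cite{ABBJ} and by Bollob\'as and Brightwell \cite{BB}.

\section{Main Results}

To state the main theorem we need a continuous version of a copy.

\begin{mydef}
Points $(x_1,y_1),\dots,(x_k,y_k)$ of the plane are {\bf in position $\pi$} if $x_1<\dots<x_k$ and $y_i<y_j$ whenever $\pi(i)<\pi(j)$. A {\bf step density} is a probability density $f$ on $[0,1]^2$ that is constant on each square of the $r\times r$ grid, for some $r$. We put $D(f)=\int f\log f$, and let $T(f)>0$ be the probability that $k$ independent samples from $f$, in the order drawn, are in position $\pi$.
\end{mydef}

With the supremum taken over all step densities, define
\begin{equation}\label{constants}
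\lambda_\pi=\frac1e\,\sup_f\ e^{-D(f)}\,T(f)^{-\frac1{k-1}},\qquad
\gamma_\pi=\big(e(k-1)\big)^{-\frac1{k-1}}\lambda_\pi .
\end{equation}

\begin{theorem}\label{main}
The constant $\gamma_\pi$ is positive and finite. If $\alpha\to0$ and $\alpha n^{k-1}\to\infty$, then $\Lambda=\Lambda(n,\alpha)$ satisfies
\[\E Z_\Lambda=(\gamma_\pi+o(1))^n\,\alpha^{-\frac n{k-1}}.\]
\end{theorem}

We deduce this from the following count. For real $m\ge0$, let $S_n(m,\pi)=\{\sigma\in S_n:N(\sigma)\le m\}$. Its size was previously known up to a factor $\exp(O(n))$ \cite[Theorem 2.3]{FG}.

\begin{theorem}\label{few}
The constant $\lambda_\pi$ is finite, and the following hold.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is an $a_0$ such that, for all $n\ge1$ and $m\ge0$,
\[|S_n(m,\pi)|\le\Big(e^\epsilon\lambda_\pi\max\big(a_0,(m/n)^{\frac1{k-1}}\big)\Big)^n.\]
\item[(ii)] If $m/n\to\infty$ and $m/n^k\to0$, then
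\[|S_n(m,\pi)|=(\lambda_\pi+o(1))^n\left(\frac mn\right)^{\frac n{k-1}}.\]
\end{enumerate}
\end{theorem}

A separate argument makes the upper bound in \eqref{FGrandom} explicit, with no restriction on the parameters.

\begin{theorem}\label{explicit}
For all $n\ge1$ and $\alpha\in(0,1]$, the hypergraph $\Lambda=\Lambda(n,\alpha)$ satisfies
\[\E Z_\Lambda\le(4s_\pi)^n\,\alpha^{-\frac n{k-1}}.\]
\end{theorem}

\begin{remark}
Taking $\alpha=1$ shows that $4s_\pi$ cannot be replaced by anything below $s_\pi$. The theorem also locates $\gamma_\pi$:
\[k^2/e^3\le\gamma_\pi\le4s_\pi .\]
For the lower bound take $f\equiv1$, which has $D(f)=0$ and $T(f)=k!^{-2}$, and use $k!\ge e(k/e)^k$. The same $f$ shows that $\lambda_\pi\ge4/e>1$. For monotone $\pi$ we have $s_\pi=(k-1)^2$ \cite{R}, so $\gamma_\pi$ has order $k^2$. For $k=2$, the formula $\E Z_\Lambda=\prod_{i=1}^n\frac{1-(1-\alpha)^i}{\alpha}$ gives $\gamma_\pi=1$.
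\end{remark}

We next turn from the mean of $Z_\Lambda$ to its typical value.

\begin{theorem}\label{typical}
There is a constant $c=c(\pi)>0$ such that, if $\alpha\to0$ and $\alpha n^{k-1}\to\infty$, then with probability tending to one $\Lambda=\Lambda(n,\alpha)$ satisfies
\[11^{-n}\alpha^{-\frac n{k-1}}\le Z_\Lambda\le e^{-cn}\,\E Z_\Lambda .\]
\end{theorem}

\begin{remark}
Thus \eqref{FGrandom} holds for $Z_\Lambda$ itself with high probability. On the other hand, the mean is carried by rare hypergraphs, so the variance computation discussed in \cite{FG} could not have shown concentration about the mean.
\end{remark}

Finally we consider a fixed $\Lambda$. A \emph{clique} is a nonempty vertex set all of whose $k$-subsets are edges. The \emph{fractional clique cover number} $\chi^*(\Lambda)$ is the least total weight of a nonnegative weighting of the cliques in which the cliques through each vertex have total weight at least $1$.

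\begin{theorem}\label{fixed}
Every $k$-uniform hypergraph $\Lambda$ on $[n]$ satisfies
\[Z_\Lambda\le\big(s_\pi\,\chi^*(\Lambda)\big)^n.\]
Moreover, if $\Lambda'$ keeps each edge of $\Lambda$ independently with probability $\alpha\in(0,1]$, then $\E Z_{\Lambda'}\le(4s_\pi\chi^*(\Lambda))^n\alpha^{-\frac n{k-1}}$.
\end{theorem}

\begin{remark}
In the setting of \eqref{FGfixed} there are at most $\Delta n/L$ cliques in the collection. Giving each weight $1/\delta$ yields
\[Z_\Lambda\le\left(s_\pi\frac{\Delta}{\delta}\cdot\frac nL\right)^n,\]
whether or not $\Delta$ is bounded. If $\Lambda$ consists of $n/L$ disjoint $L$-cliques and $L\to\infty$, then $Z_\Lambda=n!\,(|Av_L(\pi)|/L!)^{n/L}=((s_\pi+o(1))n/L)^n$. So the constant is best possible.
\end{remark}

In Section \ref{expectation} we deduce Theorem \ref{main} from Theorem \ref{few}. Section \ref{colorings} proves Theorem \ref{explicit} directly from \eqref{SW}. Sections \ref{contractions} and \ref{fewsection} prove Theorem \ref{few}, and Sections \ref{typicalsection} and \ref{fixedsection} prove Theorems \ref{typical} and \ref{fixed}.

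Several ingredients come from earlier work. Contracting a permutation matrix goes back to Klazar \cite{K} and Cibulka \cite{C}, and we rely on the supersaturation results of \cite{FG}. Our choice of scale is an entropy increment argument of the kind used for the regularity lemma by Tao \cite{T}. The lower bounds combine the block construction of \cite{A,FG} with a standard change of measure. The fixed case rests on Finner's inequality \cite{F}.

Replacing $\pi(i)$ by $k+1-\pi(i)$ changes none of the quantities above, so we assume from now on that $\pi(1)>\pi(k)$. This has a consequence that we use repeatedly.
\begin{equation}\label{blocks}
\parbox{0.82\textwidth}{If $[n]$ is split into intervals and $\sigma$ maps each interval to itself, then every copy of $\pi$ in $\sigma$ lies within one interval.}
\end{equation}
Indeed, the first and last indices of a copy form an inversion.

\section{Computing the Expectation}\label{expectation}

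A given $\sigma$ is counted by $Z_\Lambda$ exactly when none of its $N(\sigma)$ copies is an edge. So for $\Lambda=\Lambda(n,\alpha)$, with the convention $0^0=1$,
\begin{equation}\label{linear}
\E Z_\Lambda=\sum_{\sigma\in S_n}(1-\alpha)^{N(\sigma)}.
\end{equation}

\begin{proof}[Deduction of Theorem \ref{main} from Theorem \ref{few}]
Since $1<\lambda_\pi<\infty$, the constant $\gamma_\pi$ is positive and finite. For the lower bound take $m=\frac{n}{(k-1)\alpha}$, which satisfies the hypotheses of Theorem \ref{few}(ii). As $(1-\alpha)^m=e^{-(1+o(1))n/(k-1)}$, we get
\[\E Z_\Lambda\ge(1-\alpha)^m|S_n(m,\pi)|=(\lambda_\pi+o(1))^n\big(e(k-1)\alpha\big)^{-\frac n{k-1}}.\]

For the upper bound fix $\epsilon>0$. By \eqref{linear} and Theorem \ref{few}(i),
\begin{align*}
\E Z_\Lambda&\le\sum_{m=0}^{\binom nk}e^{-\alpha m}|S_n(m,\pi)|\\
&\le(n^k+1)(e^\epsilon\lambda_\pi)^n\max\Big(a_0,\ \max_{u\ge0}e^{-\alpha u}u^{\frac1{k-1}}\Big)^n.
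\end{align*}
The inner maximum is $(e(k-1)\alpha)^{-\frac1{k-1}}$, which eventually exceeds $a_0$. Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\section{Geometric Colorings}\label{colorings}

To prove Theorem \ref{explicit}, we compare the weight $(1-\alpha)^{N(\sigma)}$ with the probability that a random coloring splits $\sigma$ into $\pi$-avoiding pieces. With finitely many colors this probability may be zero, so we use infinitely many.

\begin{lemma}\label{coloring}
Let $0<\rho<1$ and $q=1-\rho$. Color the vertices of a $k$-uniform hypergraph $H$ independently, using color $i\in\{0,1,2,\dots\}$ with probability $\rho q^i$. Then the probability $P(H)$ that no edge is monochromatic is at least $y^{e(H)}$, where $y=q^{\rho^{k-2}}$.
\end{lemma}

\begin{proof}
Let $H$ have vertex set $[n]$. Call a set \emph{independent} if it contains no edge, and let $\iota(I)$ be the number of edges meeting $I$. We first claim that
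\begin{equation}\label{greedy}
\sum_{I\text{ independent}}\rho^{|I|}q^{n-|I|}y^{-\iota(I)}\ge1.
\end{equation}
Build a random independent set $I$ by scanning the vertices in increasing order. A vertex is \emph{blocked} if it forms an edge with $k-1$ vertices already chosen. Each vertex that is not blocked is chosen with probability $\rho$. The number $\beta(I)$ of blocked vertices is determined by $I$, and each independent set $I$ arises with probability $\rho^{|I|}q^{n-|I|-\beta(I)}$. The left side of \eqref{greedy} is therefore $\E\,q^{\beta(I)-\rho^{k-2}\iota(I)}$.

Whatever has happened so far, the next vertex is chosen with probability at most $\rho$. Hence
\begin{align*}
\E\beta(I)&\le\sum_{e\in E(H)}\Pr[\text{the first $k-1$ vertices of $e$ lie in }I]\\
&\le\rho^{k-2}\sum_{e\in E(H)}\Pr[\min e\in I]\le\rho^{k-2}\,\E\iota(I).
\end{align*}
Jensen's inequality now gives \eqref{greedy}.

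We prove the lemma by induction on $n$, the case $n=0$ being trivial. Given the set $I$ of vertices of color $0$, the other colors, each decreased by one, are again independent with the original distribution. Thus
\[P(H)=\sum_{I\text{ independent}}\rho^{|I|}q^{n-|I|}P(H-I).\]
The term $I=\emptyset$ is $q^nP(H)$, and $H-I$ has $e(H)-\iota(I)$ edges. By induction and \eqref{greedy},
\[(1-q^n)P(H)\ge y^{e(H)}\sum_{\emptyset\ne I\text{ independent}}\rho^{|I|}q^{n-|I|}y^{-\iota(I)}\ge(1-q^n)y^{e(H)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Put $x=\frac14\alpha^{\frac1{k-1}}\le\frac14$ and choose
\[q=\left(\frac{1-x}{1+x}\right)^2,\qquad\rho=1-q=\frac{4x}{(1+x)^2}\le4x.\]
We check that $y=q^{\rho^{k-2}}\ge1-\alpha$. For $k=2$ this says $\rho\le4x$. For $k\ge3$, the inequality $\log(1/q)\le(1-q)/\sqrt q$ gives
\[\rho\log(1/q)\le\frac{(4x)^2}{(1+x)^3(1-x)}\le(4x)^2.\]
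So $y\ge1-\rho^{k-2}\log(1/q)\ge1-(4x)^{k-1}=1-\alpha$.

Color $[n]$ as in Lemma \ref{coloring}, and apply the lemma to the hypergraph of copies of $\pi$ in each $\sigma$. By \eqref{linear}, $\E Z_\Lambda$ is at most the expected number of $\sigma$ with no monochromatic copy.

Suppose the color classes have sizes $\mathbf n=(n_0,n_1,\dots)$, and write $\binom n{\mathbf n}$ for the multinomial coefficient. Such a $\sigma$ is specified by distributing the values among the classes and choosing a $\pi$-avoiding pattern on each class. By \eqref{SW} there are at most $\binom n{\mathbf n}s_\pi^n$ choices. With $p_i=\rho q^i$, we obtain
\begin{align*}
\E Z_\Lambda&\le s_\pi^n\sum_{\mathbf n}\binom n{\mathbf n}^2\prod_ip_i^{n_i}
\le s_\pi^n\left(\sum_{\mathbf n}\binom n{\mathbf n}\prod_ip_i^{n_i/2}\right)^2\\
&=s_\pi^n\Big(\sum_i\sqrt{p_i}\Big)^{2n}.
\end{align*}
Finally $\sum_i\sqrt{p_i}=\sqrt\rho/(1-\sqrt q)=x^{-1/2}$, so $\E Z_\Lambda\le(s_\pi/x)^n$.
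\end{proof}

\section{Bounds on Weighted Contractions}\label{contractions}

View a $0$-$1$ matrix as the set of lattice points at which it has a one. A copy of $\pi$ in the matrix is a set of $k$ of these points in position $\pi$. We use two results of Fishelson and Gunby, which rest on the Marcus-Tardos theorem.

\begin{theorem}[{\cite[Theorem 2.2 and Proposition 4.3]{FG}}]\label{FGtool}
There is a constant $C_0=C_0(\pi)\ge1$ with the following property. Let $r\ge1$, $m\ge0$, and $\Phi=r+(mr^{2k-2})^{\frac1{2k-1}}$. Every $r\times r$ $0$-$1$ matrix with at most $m$ copies of $\pi$ has at most $C_0\Phi$ ones, and there are at most $e^{C_0\Phi}$ such matrices.
\end{theorem}

For the rest of this section, $a$ is a real number with $1\le a\le n$, and
\[\cS=S_n(na^{k-1},\pi).\]
We plot $\sigma$ as the $n$ points $(x,\sigma(x))$. For an integer $1\le b\le a$, a \emph{$b$-cell} is a square $((i-1)b,ib]\times((j-1)b,jb]$. Only cells with $i,j\le r$ can contain a point, where $r=\lceil n/b\rceil\le2n/b$.

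The \emph{weight} $w(Q)$ of a cell $Q$ is the number of points of $\sigma$ in it, and $Q$ is \emph{occupied} if $w(Q)>0$. The array of weights is the \emph{$b$-profile} of $\sigma$. For a family $\cB$ of occupied $b$-cells, define
\[h(\cB)=\frac1n\sum_{Q\in\cB}w(Q)\log\frac{b^2}{a\,w(Q)}.\]
When $\cB$ consists of all occupied $b$-cells we write $h_b(\sigma)$. This normalized entropy depends only on the $b$-profile. Our first lemma says that it is bounded above, and that a small set of points contributes little to it.

\begin{lemma}\label{tail}
Let $C_1=30C_0$ and $\omega(\eta)=\int_0^\infty\min(\eta,C_1e^{-t/3})\,dt$. If $\sigma\in\cS$, $b\le a$, and the cells of $\cB$ contain at most $\eta n$ points in total, then $h(\cB)\le\omega(\eta)$. In particular, $h_b(\sigma)\le3C_1$.
\end{lemma}

Note that $\omega(\eta)\to0$ as $\eta\to0$.

\begin{proof}
Let $0<\theta\le1$ and $v=\theta b^2/a$. Consider the $r\times r$ matrix that marks the cells with $v/2<w(Q)\le v$. Each copy of $\pi$ in this matrix yields at least $(v/2)^k$ copies in $\sigma$, and different copies yield different copies. So the matrix has at most $na^{k-1}(2/v)^k$ copies. By Theorem \ref{FGtool}, the number of points in the marked cells is at most
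\begin{align*}
vC_0\left(\frac{2n}b+\Big(na^{k-1}\Big(\frac2v\Big)^k\Big(\frac{2n}b\Big)^{2k-2}\Big)^{\frac1{2k-1}}\right)
&\le C_0n\left(\frac{2\theta b}a+4\theta^{\frac{k-1}{2k-1}}\right)\\
&\le6C_0\theta^{1/3}n.
\end{align*}
Summing this over $\theta,\theta/2,\theta/4,\dots$ shows that the cells with $w(Q)\le\theta b^2/a$ contain at most $C_1\theta^{1/3}n$ points.

Hence, for each $t\ge0$, the cells of $\cB$ with $\log\frac{b^2}{a\,w(Q)}>t$ contain at most $n\min(\eta,C_1e^{-t/3})$ points. Integrating over $t$ proves the lemma.
\end{proof}

Once $b$ is well above $\sqrt a$, there are few profiles, and $h_b$ controls the count.

\begin{lemma}\label{profiles}
As $a\to\infty$, the following hold uniformly for $a^{2/3}\le b\le a\le n$.
\begin{enumerate}
\item[(i)] The permutations in $\cS$ have at most $e^{o(n)}$ different $b$-profiles.
\item[(ii)] At most $a^n\exp\big((h_b(\sigma)-1+o(1))n\big)$ permutations have the same $b$-profile as a given $\sigma\in S_n$.
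\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix marking the occupied cells has at most $na^{k-1}$ copies of $\pi$. In Theorem \ref{FGtool} we then have
\[\Phi\le\frac{2n}b+2n\Big(\frac a{b^2}\Big)^{\frac{k-1}{2k-1}}\le4na^{-1/9}=o(n).\]
So there are $e^{o(n)}$ possible sets of occupied cells, each of some size $u\le C_0\Phi=o(n)$. Positive weights summing to $n$ can be placed on $u$ cells in $\binom{n-1}{u-1}=e^{o(n)}$ ways.

(ii) Let $n_1,\dots,n_r\le b$ be the numbers of elements of $[n]$ in the intervals $((i-1)b,ib]$. To specify a permutation with a given profile, distribute the indices of each column of cells among its cells. Do the same for the values in each row of cells, and then choose a bijection inside each cell. The number of ways is
\[\frac{\prod_in_i!^2}{\prod_Qw(Q)!},\]
a standard count (compare \cite{O}). Since $(j!)^{1/j}$ increases with $j$, the numerator is at most $(b!)^{2n/b}=(b/e)^{2n}e^{o(n)}$. The denominator is at least $e^{-n}\prod_Qw(Q)^{w(Q)}$. The quotient is thus at most $e^{-n+o(n)}\prod_Q(b^2/w(Q))^{w(Q)}$, as claimed.
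\end{proof}

\section{Permutations with at Most $m$ Copies of $\pi$}\label{fewsection}

We now prove Theorem \ref{few}. The finiteness of $\lambda_\pi$ is established in Section \ref{lowersub}, independently of Section \ref{uppersub}, and we assume it for the moment.

\subsection{Proof of the Upper Bound}\label{uppersub}

Fix $\epsilon>0$. It suffices to find $a_0$ such that
\begin{equation}\label{goal}
|S_n(na^{k-1},\pi)|\le(e^\epsilon\lambda_\pi a)^n\qquad\text{for all }a\ge a_0\text{ and }n\ge1.
\end{equation}
This is trivial for $a>n$, because $\lambda_\pi>1$. So let $a\le n$, and use the notation of Section \ref{contractions}.

We would like to turn the profile of $\sigma\in\cS$ into a step density and apply the definition of $\lambda_\pi$. The obstacle is that spreading points over their cells can create many new copies, which use two points from the same row or column of cells. We overcome it in four steps.
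\begin{enumerate}
\item Find a scale $b$ at which almost all points lie in cells that $\sigma$ already fills evenly.
\item Show that spreading out the points of these cells creates few new copies.
\item Deduce that $h_b(\sigma)\le1+\log\lambda_\pi+\epsilon/2$.
\item Sum over all scales and profiles.
\end{enumerate}

Choose a large integer $K$ and a small $\delta\in(0,1)$, depending only on $\pi$ and $\epsilon$, so that $\xi=k!^2(k^2/K+k\sqrt\delta)$ is less than $1$ and
\begin{equation}\label{choices}
\omega(\delta)\le\frac\epsilon4,\qquad\log\frac1{(1-\xi)(1-\delta)}+2\log\frac{1+\delta}{1-\delta}\le\frac\epsilon4.
\end{equation}
Let $J=\lceil3C_1/\delta^2\rceil$ and $b_j=\lceil a^{2/3}\rceil K^j$ for $0\le j\le J$. Take $a_0$ large enough that $b_J\le\delta a$ for all $a\ge a_0$. In Steps 1 to 3 we show that every $\sigma\in\cS$ satisfies
\begin{equation}\label{claim}
h_b(\sigma)\le1+\log\lambda_\pi+\epsilon/2\qquad\text{for some }b\in\{b_0,\dots,b_J\}.
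\end{equation}

\begin{step}
If $h_{b_0}(\sigma)\le0$ then \eqref{claim} holds, so suppose otherwise. Lemma \ref{tail} gives $h_{b_J}(\sigma)-h_{b_0}(\sigma)\le3C_1$. Hence some $b\in\{b_1,\dots,b_J\}$ satisfies
\[h_b(\sigma)-h_{b/K}(\sigma)\le\delta^2.\]
Each $b$-cell $Q$ is a union of $K^2$ cells of side $b/K$, which we call its \emph{subcells}. For occupied $Q$, let $\nu_Q(R)=w(R)/w(Q)$ be the distribution of its points among its subcells $R$. The relative entropy of $\nu_Q$ with respect to the uniform distribution is
\[d_Q=\sum_R\nu_Q(R)\log(K^2\nu_Q(R))\ge0.\]
Directly from the definitions,
\[h_b(\sigma)-h_{b/K}(\sigma)=\frac1n\sum_Qw(Q)\,d_Q.\]
Call an occupied $b$-cell \emph{good} if $d_Q\le\delta$, and \emph{bad} otherwise. The bad cells contain at most $\delta n$ points, so the good cells contain $M\ge(1-\delta)n$ points. For good $Q$, Pinsker's inequality shows that $\nu_Q$ is within total variation distance $\sqrt\delta$ of uniform.
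\end{step}

\begin{step}
Let $r=\lceil n/b\rceil$, and rescale $[0,rb]^2$ to the unit square. Let $f$ be the step density equal to $r^2w(Q)/M$ on each good cell $Q$, and to zero elsewhere. We claim that
\begin{equation}\label{counting}
T(f)\le\frac{na^{k-1}}{(1-\xi)M^k}.
\end{equation}

Fix a sequence $\mathbf Q=(Q_1,\dots,Q_k)$ of good cells, not necessarily distinct. Let $U_i$ be a uniform point of the square $Q_i$, and let $P_i$ be a uniformly chosen point of $\sigma$ in $Q_i$. By Step 1, we can couple $U_i$ and $P_i$ to lie in the same subcell with probability at least $1-\sqrt\delta$. We do this independently for each $i$. Let $p(\mathbf Q)$ and $p^*(\mathbf Q)$ be the probabilities that $(U_1,\dots,U_k)$ and $(P_1,\dots,P_k)$, respectively, are in position $\pi$.

The probability that two of the $U_i$ lie in the same row or the same column of subcells is at most $2\binom k2/K\le k^2/K$. If this does not happen and every $P_i$ shares a subcell with $U_i$, then the two sequences are ordered alike in both coordinates. Therefore
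\[p^*(\mathbf Q)\ge p(\mathbf Q)-k^2/K-k\sqrt\delta.\]

This additive error can be made multiplicative. The order of the $x$-coordinates of the $U_i$ is uniform among the at most $k!$ orders that the cells allow. The same holds, independently, for the $y$-coordinates. So $p(\mathbf Q)$ is either zero or at least $k!^{-2}$, and in both cases $p^*(\mathbf Q)\ge(1-\xi)p(\mathbf Q)$. Summing over $\mathbf Q$,
\begin{align*}
(1-\xi)M^kT(f)&=(1-\xi)\sum_{\mathbf Q}p(\mathbf Q)\prod_iw(Q_i)\\
&\le\sum_{\mathbf Q}p^*(\mathbf Q)\prod_iw(Q_i)\le N(\sigma).
\end{align*}
The last sum counts the copies of $\pi$ in $\sigma$ whose points all lie in good cells. This proves \eqref{counting}.
\end{step}

\begin{step}
By \eqref{constants}, $-D(f)\le1+\log\lambda_\pi+\frac1{k-1}\log T(f)$. Combining this with \eqref{counting},
\begin{align*}
\frac1M\sum_{Q\text{ good}}w(Q)\log\frac{b^2}{a\,w(Q)}&=-D(f)+\log\frac{r^2b^2}{aM}\\
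&\le1+\log\lambda_\pi+\frac1{k-1}\log\frac n{(1-\xi)M}+2\log\frac{rb}M\\
&\le1+\log\lambda_\pi+\frac\epsilon4.
\end{align*}
The last line uses $rb\le n+b\le(1+\delta)n$, $M\ge(1-\delta)n$, and \eqref{choices}. The final bound is positive and $M\le n$, so the good cells contribute at most $1+\log\lambda_\pi+\epsilon/4$ to $h_b(\sigma)$. By Lemma \ref{tail}, the bad cells contribute at most $\omega(\delta)\le\epsilon/4$. This proves \eqref{claim}.
\end{step}

\begin{step}
Classify each $\sigma\in\cS$ by a scale $b$ satisfying \eqref{claim} together with its $b$-profile. There are $J+1$ scales, all lying in $[a^{2/3},a]$. By Lemma \ref{profiles},
\[|\cS|\le(J+1)\,e^{o(n)}\,(e^{\epsilon/2}\lambda_\pi a)^n\]
as $a\to\infty$, uniformly in $n\ge a$. Increasing $a_0$ if necessary gives \eqref{goal}, and hence Theorem \ref{few}(i).
\end{step}

\subsection{Proof of the Lower Bound}\label{lowersub}

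Suppose $m/n\to\infty$ and $m/n^k\to0$. Put $a=(m/n)^{\frac1{k-1}}$, so that $a\to\infty$ and $a=o(n)$. Fix a step density $f$ and $\epsilon\in(0,1)$, and write $D=D(f)$ and $T=T(f)$.

Call $\tau\in S_b$ \emph{sparse} if $N(\tau)\le(1+\epsilon)Tb^k$. Draw $b$ independent points $P_1,\dots,P_b$ from $f$, and let $\tau$ be the permutation that they form. Then $\E N(\tau)\le Tb^k$. By Markov's inequality, $\tau$ is sparse with probability at least $\epsilon/2$. By the law of large numbers, when $b$ is large we have $\prod_if(P_i)\le e^{(D+\epsilon)b}$ with probability at least $1-\epsilon/4$.

The configurations with both properties have probability at least $\epsilon/4$, and therefore Lebesgue measure at least $\frac\epsilon4e^{-(D+\epsilon)b}$. Under Lebesgue measure, $\tau$ is uniform on $S_b$. So for large $b$, the number of sparse $b$-permutations is at least
\[\frac\epsilon4\,e^{-(D+\epsilon)b}\,b!\ge\big(b\,e^{-1-D-2\epsilon}\big)^b.\]

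Let $B=\lfloor a((1+\epsilon)T)^{-\frac1{k-1}}\rfloor$. Split $[n]$ into $\lceil n/B\rceil$ intervals whose lengths differ by at most one. As $B\to\infty$ and $B=o(n)$, every length lies between $(1-o(1))B$ and $B$. Place a sparse permutation on each interval. By \eqref{blocks}, the result has at most $(1+\epsilon)TB^{k-1}n\le m$ copies of $\pi$. Hence
\[|S_n(m,\pi)|\ge\big((1-o(1))B\,e^{-1-D-2\epsilon}\big)^n.\]
Letting $\epsilon\to0$ and taking the supremum over $f$, we find that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\ \frac{|S_n(m,\pi)|^{1/n}}a\ge\lambda_\pi.
\end{equation}

Now \eqref{linear} and Theorem \ref{explicit}, with $\alpha=n/m$, give
\[(1-n/m)^m\,|S_n(m,\pi)|\le(4s_\pi a)^n.\]
So the left side of \eqref{liminf} is at most $4es_\pi$, and $\lambda_\pi$ is finite. Theorem \ref{few}(ii) follows from \eqref{liminf} and part (i). \qed

\section{The Typical Hypergraph Case}\label{typicalsection}

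In this section we prove Theorem \ref{typical}. Put $A=\alpha^{-\frac1{k-1}}$, so that $A\to\infty$ and $A=o(n)$.

\subsection{Proof of the Upper Bound}

We will show that the permutations that dominate $\E Z_\Lambda$ have many copies on nearby indices. For such a permutation to be counted, $\Lambda$ must typically have too few edges on nearby indices, which is unlikely.

Let $b=\lfloor A\rfloor$. Call a $k$-subset of $[n]$ \emph{local} if it lies in one of the intervals $((i-1)b,ib]$. There are at most $nb^{k-1}\le n/\alpha$ local sets. Let $\ell(\sigma)$ be the number of local copies of $\pi$ in $\sigma$. For constants $R\ge1$ and $0<\eta\le1$ chosen below, we divide $S_n$ into three classes.

\medskip\noindent\emph{Class 1: $N(\sigma)>Rn/\alpha$.} Since $1-\alpha\le e^{-\alpha/2}(1-\alpha/2)$, Theorem \ref{explicit} at density $\alpha/2$ shows that this class contributes at most
\[e^{-Rn/2}\sum_{\sigma\in S_n}(1-\alpha/2)^{N(\sigma)}\le e^{-Rn/2}(8s_\pi A)^n\]
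to \eqref{linear}. Fix $R=R(\pi)$ so that this is at most $(\gamma_\pi A/2)^n$.

\medskip\noindent\emph{Class 2: $N(\sigma)\le Rn/\alpha$ and $\ell(\sigma)\le\eta n/\alpha$.} Put $a=R^{\frac1{k-1}}A$. Then $\sigma\in S_n(na^{k-1},\pi)$, and for large $n$ we have $a^{2/3}\le b\le a\le n$ and $a/b\le2R$. Let $\bar\sigma$ be the permutation that maps each of our intervals to itself and orders it as $\sigma$ does. By \eqref{blocks}, $N(\bar\sigma)=\ell(\sigma)$.

We record three pieces of data: the $b$-profile of $\sigma$, the cell to which each value belongs, and $\bar\sigma$. The first two determine the set of values that $\sigma$ takes on each interval, and the third determines their order. So together they determine $\sigma$.

By Lemma \ref{profiles}(i), there are $e^{o(n)}$ profiles. Given the profile, the number of ways to assign values to cells is a product of multinomial coefficients, one for each row of cells. By Lemma \ref{tail}, it is at most
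\[\prod_Q\Big(\frac b{w(Q)}\Big)^{w(Q)}=\Big(\frac ab\,e^{h_b(\sigma)}\Big)^n\le(2Re^{3C_1})^n.\]
By Theorem \ref{few}(i), for large $n$ there are at most $(2\lambda_\pi\eta^{\frac1{k-1}}A)^n$ choices for $\bar\sigma$. We can therefore fix $\eta=\eta(\pi)$ so that, for large $n$, this class has at most $(\gamma_\pi A/2)^n$ members.

\medskip\noindent\emph{Class 3: the remaining $\sigma$.} These satisfy $\ell(\sigma)>\eta n/\alpha$. Let $X$ be the number of local edges of $\Lambda$, a binomial variable with mean $\mu\le n$. Let $G$ be the event $X\ge\mu-\eta n/2$. By Chebyshev's inequality, $\Pr[G]\to1$.

Condition on the event that a given $\sigma$ in this class $\Lambda$-avoids $\pi$. Then $X$ is binomial with mean $\mu-\alpha\ell(\sigma)\le\mu-\eta n$. For $G$ to occur, $X$ must exceed this mean by at least $\eta n/2$. By Chernoff's bound, the conditional probability of $G$ is at most
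\[\exp\left(-\frac{(\eta n/2)^2}{2(n+\eta n/6)}\right)\le e^{-\eta^2n/10}.\]

\medskip
Adding the three classes and using Theorem \ref{main}, for large $n$ we have
\[\E[Z_\Lambda\mathbf 1_G]\le2(\gamma_\pi A/2)^n+e^{-\eta^2n/10}\,\E Z_\Lambda\le e^{-\eta^2n/20}\,\E Z_\Lambda.\]
With $c=\eta^2/40$, Markov's inequality gives
\[\Pr[Z_\Lambda>e^{-cn}\E Z_\Lambda]\le1-\Pr[G]+e^{-cn}\to0.\]

\subsection{Proof of the Lower Bound}

Let $B=\lfloor A/2\rfloor$, so that $\alpha B^{k-1}\le1/2$. As in Section \ref{lowersub}, split $[n]$ into intervals $I_j$ with lengths between $(1-o(1))B$ and $B$. Keep only the edges of $\Lambda$ that lie inside an interval, and let $\Gamma_v$ be the connected component of $v$ in the resulting hypergraph.

Suppose $\sigma$ maps each interval to itself and is increasing on each component. By \eqref{blocks}, and because $\pi$ is not increasing, $\sigma$ $\Lambda$-avoids $\pi$. Counting these permutations,
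\begin{equation}\label{components}
Z_\Lambda\ge\frac{\prod_j|I_j|!}{\prod_{\text{components }\Gamma}|\Gamma|!}\ge\Big((1-o(1))\frac Be\Big)^n\prod_{v\in[n]}|\Gamma_v|^{-1}.
\end{equation}

Each vertex of $\Gamma_v$ is reached from $v$ by a path with distinct edges. Each step of a path can be taken in at most $(k-1)\binom{B-1}{k-1}\le B^{k-1}$ ways. Hence
\[\E|\Gamma_v|\le\sum_{t\ge0}(\alpha B^{k-1})^t\le2.\]
The variables $Y_j=\sum_{v\in I_j}\log|\Gamma_v|$ are independent. Jensen's inequality gives $\E Y_j\le|I_j|\log2$. The Cauchy-Schwarz inequality and the bound $\log^2u\le u$ for $u\ge1$ give $\E Y_j^2\le2|I_j|^2$. So $\sum_jY_j$ has mean at most $n\log2$ and variance at most $2Bn=o(n^2)$.

With probability tending to one, then, $\sum_jY_j\le n\log2+o(n)$. In that case \eqref{components} yields $Z_\Lambda\ge((1-o(1))A/(4e))^n$. As $4e<11$, this proves Theorem \ref{typical}. \qed

\section{Fixed Hypergraphs and Clique Covers}\label{fixedsection}

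Removing the logarithm from \eqref{FGfixed} turns out to be elementary. The hypothesis there lets us partition $[n]$ into $t\le\Delta n/L$ cliques. There are at most $t^n$ ways to distribute the values among them, and by \eqref{SW} at most $s_\pi^n$ ways to order the values within them. For fractional covers we need the following generalization of H\"older's inequality.

\begin{proposition}[Finner \cite{F}]\label{finner}
Let $U_1,\dots,U_n$ be independent random variables. For each $I$ in a family of subsets of $[n]$, let $F_I$ be a nonnegative function of $(U_v)_{v\in I}$, and let $z_I>0$. If $\sum_{I\ni v}z_I\le1$ for every $v$, then
\[\E\prod_IF_I^{z_I}\le\prod_I(\E F_I)^{z_I}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $\kappa$ be a number such that $\sum_{\tau\in S_j}(1-\alpha)^{N(\tau)}\le\kappa^j$ for all $j\ge1$. By \eqref{SW} we may take $\kappa=s_\pi$ when $\alpha=1$, in which case $\Lambda'=\Lambda$. By Theorem \ref{explicit} we may always take $\kappa=4s_\pi\alpha^{-\frac1{k-1}}$. So both assertions follow if we show that $\E Z_{\Lambda'}\le(\kappa\chi^*)^n$, where $\chi^*=\chi^*(\Lambda)$.

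Take an optimal weighting $(z_I)$ of the cliques. Nonempty subsets of cliques are cliques, so by moving weight to subsets we may assume that $\sum_{I\ni v}z_I=1$ for every $v$. Discard the cliques of weight zero. Then $\sum_Iz_I=\chi^*$ and $\sum_Iz_I|I|=n$.

Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and let $\sigma$ be the uniformly random permutation given by their ranks. Let $N_\Lambda$ count the copies of $\pi$ in $\sigma$ that are edges of $\Lambda$, and let $N_I$ count the copies contained in $I$. The cliques containing a given edge have total weight at most $1$, so $N_\Lambda\ge\sum_Iz_IN_I$. Proposition \ref{finner} with $F_I=(1-\alpha)^{N_I}$ gives
\[\frac{\E Z_{\Lambda'}}{n!}=\E(1-\alpha)^{N_\Lambda}\le\prod_I\left(\frac{\kappa^{|I|}}{|I|!}\right)^{z_I}.\]

Put $g_j=j/(j!)^{1/j}$. This is the geometric mean of the first $j$ terms of the increasing sequence $1,(1+\frac11)^1,(1+\frac12)^2,\dots$, so it increases with $j$. Hence $|I|!\ge(|I|/g_n)^{|I|}$, while $n!=(n/g_n)^n$. It follows that
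\[(\E Z_{\Lambda'})^{1/n}\le\kappa\prod_I\left(\frac n{|I|}\right)^{z_I|I|/n}\le\kappa\sum_Iz_I=\kappa\chi^*,\]
where the second step is the weighted AM-GM inequality.
\end{proof}

\section{Conclusion}

For $n^{-(k-1)}\ll\alpha\ll1$, the expected number of $\Lambda$-avoiding permutations is now known up to a factor $e^{o(n)}$, and its growth constant $\gamma_\pi$ does not depend on how $\alpha$ decays. The two ends of this range behave differently. When $\alpha n^{k-1}$ is bounded, the permuton large deviation principle applies directly. When $\alpha=1$, we are back to the Stanley-Wilf limit.

Three questions remain. First, we have not evaluated the supremum in \eqref{constants} for any pattern of length at least three. Second, the factor $4$ in Theorem \ref{explicit} is unnecessary when $k=2$ and when $\alpha=1$, and it would be interesting to know whether it can always be dropped. Third, Theorem \ref{typical} places $\alpha^{\frac1{k-1}}Z_\Lambda^{1/n}$ between $1/11$ and a constant strictly below $\gamma_\pi$ with high probability. We do not know whether this quantity converges in probability throughout the range.

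\end{document}
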